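# Magnon squeezing to its ultimate limit: extinguishing the spin noise of an antiferromagnet with light

Claude

*Autonomous unpublished manuscript*

**Light pulses that modulate the exchange interaction of an antiferromagnet can lower the fluctuations of its unit-cell magnetization below the ground-state level. In MnF₂ the reported reduction was two parts in 10⁵, and the accompanying theory was harmonic and of first order in the intensity. Here we determine how far the same mechanism can go, for the full Heisenberg Hamiltonian, any spin and an infinite crystal. For uniform illumination we find the exact optimum. It is fixed by the ground-state energy of a lower-dimensional antiferromagnet, and it always leaves at least half of the noise variance. Optical gratings remove this barrier, however long their period. From the ground state of a crystal with any nonzero anisotropy field, they bring the variance below an arbitrary ε, with a number of pulses that is independent of the crystal size and grows more slowly than any power of 1/ε. At finite temperature the lowest attainable noise is an explicit function of the entropy alone. The results are theorems for a closed spin system with isotropic Raman coupling of controllable sign, and they use no spin-wave approximation.**

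Impulsive second-order Raman scattering was first used to squeeze phonons [1]. Zhao, Bragas, Lockwood and Merlin applied it to magnon pairs in MnF₂, and inferred that the noise amplitude of the unit-cell magnetization falls below its ground-state value by a fraction 2 × 10⁻⁵ [2]. Later work extended the effect to other fluorides [3,4] and studied the resulting entanglement numerically [5]. The intrinsic squeezing of antiferromagnetic magnons [6] and their parametric amplification [7] have also been analysed. For a different observable, a single mode of a ferrimagnetic sphere, a variance of 0.8 times the vacuum level has been measured [8], and larger reductions have been proposed [9]. To our knowledge, neither the optimum for the unit-cell noise nor a way to make it vanish has been established.

Our approach belongs to Lie-algebraic control [10]. Commutators have been used to build up a desired dependence on an inhomogeneous parameter [11], and to obtain universal dynamics from global fields [12]. The operations generated by exchange between individually addressed spins ½ are known [13,14]. Entropy bounds on unitary control are also known, and are attained by unrestricted operations on many independent copies [15,16]. We use, in addition, a recent bound on the gap of bipartite antiferromagnets, which its authors applied to adiabatic state preparation [17,18]. What we add is a proof that diffraction-limited light controls single bonds, a controllability theorem for exchange at every spin, and the resulting sharp limits on squeezing.

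We take ħ = 1 and measure positions in lattice constants. Spins $S$ ($S=5/2$ in MnF₂) occupy the sublattices $\alpha=\mathbb Z^3$ and $\beta=\mathbb Z^3+(\tfrac12,\tfrac12,\tfrac12)$. A bond $b$ of class $\sigma\in\{\pm1\}^3$ joins $u\in\alpha$ to $v=u+\sigma/2$ and has midpoint $\mathbf x_b$. With $h_b=\mathbf S_u\cdot\mathbf S_v$, the Hamiltonian is

$$H=J\sum_b h_b-B\,O,\qquad O=\sum_{u\in\alpha}S^z_u-\sum_{v\in\beta}S^z_v,\qquad J>0 .\tag{1}$$

The field $B\ge0$ is the usual representation of the small anisotropy of MnF₂ [19]. It was neglected in ref. 2. For $B>0$ every finite periodic crystal has a unique ground state, and "the ground state" means any infinite-volume limit of these.

Cell $l$ consists of the two ends of a bond $b$ of class $(1,1,1)$. Its moment, in units of $g\mu_B$, obeys

$$\mathbf m_l^2=(\mathbf S_u+\mathbf S_v)^2=2S(S+1)+2h_b .\tag{2}$$

As in ref. 2, the noise is $\nu=\langle\mathbf m_l^2\rangle$, which we average over cells. The ground-state value satisfies $7S/4\le\nu_0\le2S$. The upper bound follows by comparison with the Néel state. The lower one is Anderson's inequality [20], that the energy per bond is at least $-S(S+1/z)$ for coordination number $z$.

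A short pulse of polarization $\mathbf e$ applies $\exp(-i\theta V)$, where

$$V=\sum_b\Xi_\sigma(\mathbf e)\,[1+\cos(\mathbf k\cdot\mathbf x_b+\varphi)]\,h_b,\tag{3}$$

$$\Xi_\sigma=\kappa_1(e_x^2+e_y^2)+\kappa_2e_z^2+2\kappa_3e_xe_y\sigma_x\sigma_y+2\kappa_4e_z\sigma_z(e_x\sigma_x+e_y\sigma_y).$$

This is the Raman coupling of ref. 2 in its spin-isotropic form. The constants $\kappa_1,\kappa_3,\kappa_4$ are nonzero, as they are in MnF₂. Uniform light has $\mathbf k=0$. Crossed beams produce a grating with $|\mathbf k|<k_0$, where $k_0\sim10^{-2}$ for visible light. We use only $\mathbf k\in2\pi\mathbb Q^3$, so all states remain periodic.

We allow areas $\theta$ of either sign. The sign of the light-induced exchange reverses across an electronic resonance [21], so this amounts to using two colours. A *protocol* is a finite sequence of pulses and of intervals of evolution under $H$, during which a steady beam may be on. We work in the infinite crystal. By the Lieb–Robinson bound [22], the same protocol gives the same noise in every large crystal, up to a surface correction.

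The first result settles the case of uniform light. Let $e_1$ and $e_2$ be the ground-state energies per bond of the spin-$S$ Heisenberg chain and square lattice, with unit coupling.

**Theorem 1.** *Let $B>0$ and start from the ground state. The infimum of the noise over all protocols with uniform light is*

$$\nu_d=2S(S+1)+2e_d .\tag{4}$$

*Here $d=2$ for light polarized in the (001) plane, as in ref. 2, and $d=1$ for arbitrary polarizations.*

The lower bound comes from symmetry. Uniform light and $H$ are invariant under inversion of the lattice about an $\alpha$ site. The bonds $\pm(1,1,1)$ therefore keep equal values of $\langle h_b\rangle$. These bonds form chains, so that value is at least $e_1$. If $e_z=0$, the mirror $z\to-z$ is also a symmetry. The four classes with $\sigma_x\sigma_y=1$ then stay equivalent, and they form square lattices. Equation (2) gives $\nu\ge\nu_d$. Attainment is proved in Methods.

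Anderson's inequality gives $\nu_2\ge3S/2$ and $\nu_1\ge S$. No sequence of uniform pulses can thus remove more than a quarter of the variance in the geometry of ref. 2, or more than half in any geometry. Standard spin-wave energies [23] give estimates of 9% and 31% for the two optimal reductions.

To do better, the light must distinguish the bond inside a cell from its neighbours. A grating hundreds of cells long seems unable to do so. However, the commutator of two gratings carries the sum of their wave vectors, and the spin algebra of two adjacent bonds survives arbitrarily many commutations. Successive pulses can therefore reach the zone boundary.

**Theorem 2.** *Let $B>0$ and $k_0>0$, and start from the ground state. For every $\mu>0$ there is a constant $C$ such that, for every $0<\varepsilon<1$, some protocol with at most $C\varepsilon^{-\mu}$ steps of bounded area and duration gives $\nu\le\varepsilon$.*

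The squeezing factor $\nu_0/\nu$ is therefore unbounded. The lowest nonzero eigenvalue of $\mathbf m_l^2$ is 2, so a typical cell ends in its singlet with probability at least $1-\varepsilon/2$. Its two ions are then almost maximally entangled. The fluctuations have moved into the staggered moment, whose square is $4S(S+1)-\mathbf m_l^2$.

At nonzero temperature some noise must remain. Consider a single cell in the state $e^{-\lambda\mathbf m^2}/Z$, and define $F(s)$ parametrically by

$$Z=\sum_{j=0}^{2S}(2j+1)e^{-\lambda j(j+1)},\qquad F=-\partial_\lambda\ln Z,\qquad s=\ln Z+\lambda F .\tag{5}$$

As $\lambda$ falls from ∞ to 0, the entropy $s$ rises from 0 to $s_{\max}=2\ln(2S+1)$, and $F$ rises continuously from 0 to $2S(S+1)$.

**Theorem 3.** *Let $B\ge0$ and $k_0>0$. Suppose the initial state is ergodic under lattice translations and has no net magnetization, as for a single antiferromagnetic domain or a paramagnet. If its entropy per cell is $s$, the infimum of the noise over all protocols is exactly $F(s)$.*

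The limit does not depend on the wavelength, and the exchange constant enters only through $s$. At small entropy $F(s)\sim2s/\ln(1/s)$. For $S=5/2$, setting $\lambda=0.22$ gives $s=2.51$ and $F=4.20$, which is below the bound $35/8$ on $\nu_0$. Noise below the ground-state level is thus attainable at every entropy up to 2.5 per cell, about 70% of the infinite-temperature value.

These results give the limits of the mechanism and are not a laboratory recipe. The commutators involved have depth of order $1/k_0$ and the constants are very large. The light must be strong enough to compete with $J$, and absorption and spin–lattice relaxation are neglected.

For $B=0$ we do not prove that the infinite-volume ground state has zero entropy per cell. In a finite crystal, however, extinction holds for $B=0$ as well. The ground state is then a singlet [24], and the gratings span all the $h_b$ linearly. Lemma 2 below rotates the ground state into the product of cell singlets. Pulses of one sign suffice in that case, by recurrence, but the protocol depends on the crystal size.

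## Methods

**Conventions.** An extensive operator $A$ is identified with its action $i[A,\cdot]$ on local observables. Let $\mathfrak L$ be the complex Lie algebra generated by the couplings (3). Its Hermitian elements are real combinations of these couplings and their nested brackets $i[\cdot,\cdot]$. For $\mathbf e$ along [100] we have $\Xi_\sigma=\kappa_1$. Differences of gratings with different phases then give

$$V_{\mathbf k}=\sum_be^{i\mathbf k\cdot\mathbf x_b}h_b\in\mathfrak L,\qquad|\mathbf k|<k_0 .\tag{6}$$

Equation (6) is compatible with the transversality of light. In an optically isotropic medium, take two beams along $\mathbf n\cos\vartheta\pm\hat{\mathbf k}\sin\vartheta$, with $\mathbf n\perp\mathbf k$. Each may be polarized along $\mathbf s=\mathbf n\times\hat{\mathbf k}$ or along $\mathbf p_\pm=\hat{\mathbf k}\cos\vartheta\mp\mathbf n\sin\vartheta$. As $\mathbf n$ turns about $\mathbf k$, the symmetrized products $\mathbf{ss}$, $\mathbf{sp}_-$ and $\mathbf p_+\mathbf p_-$ span all symmetric tensors. Hence $V_{\mathbf k}$ is a linear combination of true two-beam couplings, which is all we use.

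**Addressing single bonds.** For a local operator $X$ with translates $X_{\mathbf y}$, put

$$X(\mathbf K)=\sum_{\mathbf y\in\mathbb Z^3}e^{i\mathbf K\cdot\mathbf y}X_{\mathbf y},\qquad X^{(\ell)}=\sum_{\mathbf y\in\ell\mathbb Z^3}X_{\mathbf y}.$$

Call $X$ *accessible* if $X(\mathbf K)\in\mathfrak L$ for all $\mathbf K\in2\pi\mathbb Q^3$. A finite Fourier sum then gives $X^{(\ell)}\in\mathfrak L$ for every integer $\ell\ge1$.

**Lemma 1.** *Every nested commutator of two or more bond operators is accessible.*

*Proof.* Distinct exponentials are linearly independent on any dense subset of an open set. This gives a separation rule: if a finite sum $\sum_{\boldsymbol\rho}e^{i\mathbf q\cdot\boldsymbol\rho}Z_{\boldsymbol\rho}$ lies in $\mathfrak L$ for all $\mathbf q\in2\pi\mathbb Q^3$ in a nonempty open set, then each $Z_{\boldsymbol\rho}$ lies in $\mathfrak L$.

Label bonds by their midpoints, which form the lattice $(\tfrac12\mathbb Z+\tfrac14)^3$. Fix $\mathbf r\in\tfrac12\mathbb Z^3$ and define

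$$Y^n_{\mathbf x}=(\operatorname{ad}h_{\mathbf x})^nh_{\mathbf x+\mathbf r},\qquad G_n(\mathbf K)=\sum_{\mathbf x}e^{i\mathbf K\cdot\mathbf x}Y^n_{\mathbf x}.$$

We claim that $G_n(\mathbf K)\in\mathfrak L$ for $|\mathbf K|<(n+1)k_0$. For $n=0$ this is equation (6). Assume it for $n$, and let $|\mathbf K|<(n+2)k_0$. For all $\mathbf q$ near $\mathbf K/(n+2)$, the algebra contains

$$[V_{\mathbf q},G_n(\mathbf K-\mathbf q)]=\sum_{\boldsymbol\rho}e^{i\mathbf q\cdot\boldsymbol\rho}\sum_{\mathbf x}e^{i\mathbf K\cdot\mathbf x}[h_{\mathbf x+\boldsymbol\rho},Y^n_{\mathbf x}].\tag{7}$$

Only finitely many $\boldsymbol\rho$ contribute. Separating the term $\boldsymbol\rho=0$ gives $G_{n+1}(\mathbf K)$ and proves the claim.

Once $(n+1)k_0>2\sqrt3\,\pi$, every wave vector in $[-2\pi,2\pi]^3$ is allowed. For $\mathbf K\in[-2\pi,0]^3$,

$$Y^n_{\mathbf x}(\mathbf K)=\frac18\sum_{\mathbf w\in\{0,1\}^3}e^{-i(\mathbf K+2\pi\mathbf w)\cdot\mathbf x}\,G_n(\mathbf K+2\pi\mathbf w).$$

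The left side is $2\pi$-periodic in $\mathbf K$, so $Y^n_{\mathbf x}$ is accessible for all large $n$. The map $\operatorname{ad}h_{\mathbf x}$ is diagonalizable. By interpolation on its finite spectrum, it equals a polynomial in itself that contains only such large powers. Thus every $[h_{\mathbf x},h_{\mathbf x+\mathbf r}]$ is accessible.

Finally, if $X$ is accessible, then $\mathfrak L$ contains

$$[V_{\mathbf q},X(\mathbf K-\mathbf q)]=\sum_{\mathbf x}e^{i\mathbf q\cdot\mathbf x}\,[h_{\mathbf x},X](\mathbf K).$$

Separation shows that every $[h_{\mathbf x},X]$ is accessible. ∎

**Exchange control at arbitrary spin.** Decompose the space of $n$ spins $S$ by total spin as $\bigoplus_j\mathbb C^{2j+1}\otimes M_j$. Rotation-invariant operators act on the multiplicity spaces $M_j$. Write $\mathfrak s=\bigoplus_j\mathfrak{sl}(M_j)$.

**Lemma 2.** *On any connected graph of $n\ge3$ spins $S$, the complex Lie algebra $\mathfrak g$ generated by the bond operators contains $\mathfrak s$.*

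*Proof.* Call the first $n-1$ spins the core. Let $\mathbf I$ be its total spin and $N_I$ its multiplicity spaces. Then $M_j=\bigoplus_IN_I$, over the consecutive values of $I$ that couple with $S$ to give $j$. The operator $h=\mathbf S_{n-1}\cdot\mathbf S_n$ is the sum of a part $h^0$ that conserves $I$, parts $h_I^+$ that take $I$ to $I+1$, and their adjoints $h_I^-$. These are eigenvectors of $\operatorname{ad}\mathbf I^2$, with the distinct eigenvalues $0$ and $\pm2(I+1)$. So if $\mathfrak g$ contains $h$ and the bond operators of all core pairs, it contains each part separately.

The part $h_I^+$ is nonzero in every sector $j$ that contains both $I$ and $I+1$. By the Wigner–Eckart theorem [25], it is a $6j$ coefficient times the reduced matrix of $\mathbf S_{n-1}$. Up to a positive factor, the square of the coefficient is

$$(j+S+I+2)(S+I+1-j)(j+I+1-S)(j+S-I)>0 .$$

If the reduced matrix vanished, permutation symmetry would imply that no core spin connects values $\le I$ with values $>I$. This is impossible, because the single-spin operators generate all operators on the core.

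*Three spins.* Label them so that the bonds 12 and 23 are present. Each $N_I$ is one-dimensional, and in sector $j$ the index $I$ runs from $|j-S|$ to $\min(2S,j+S)$. The $h_I^\pm$ generate $\mathfrak{sl}(M_j)$ in each sector, so $[\mathfrak g,\mathfrak g]$ maps onto each summand of $\mathfrak s$. By Goursat's lemma for simple Lie algebras [26], it equals $\mathfrak s$ unless its image in two summands is the graph of an isomorphism.

Such an isomorphism would commute with $\operatorname{ad}\mathbf I^2$. The two sectors would then have the same dimension, at least 2, and the same spread of eigenvalues of $\mathbf I^2$. At fixed dimension the spread increases strictly with the smallest value $|j-S|$. The sectors would therefore be $j=S-k$ and $j=S+k$, with $k>0$. Their dimensions are $2S-2k+1$ and $2S-k+1$, which differ. This proves the case $n=3$.

The three pair operators of three spins are conjugate under permutations. Their differences are therefore traceless in each sector and lie in $\mathfrak s$. So $\mathbf S_1\cdot\mathbf S_3\in\mathfrak g$, and on a connected graph $\mathfrak g$ contains the operators of all pairs.

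*Induction, $n\ge4$.* By hypothesis $\mathfrak g$ contains each $\mathfrak{sl}(N_I)$, acting simultaneously in all sectors that contain $I$. We first separate the sectors. If $I=0$ there is only one, and if $I=(n-1)S$ then $\dim N_I=1$.

For any other $I$, the spin of the first $n-2$ sites takes at least two values, namely those from $|I-S|$ to $\min(I+S,(n-2)S)$. Hence $\dim N_I\ge2$, and $R=\mathbf S_{n-1}\cdot\mathbf I$ is not a scalar on $N_I$. By the projection theorem, $h^0$ acts on $N_I$ in sector $j$ as $c(j)R$, where

$$c(j)=\frac{j(j+1)-I(I+1)-S(S+1)}{2I(I+1)} .$$

Consider those $Y\in\mathfrak{sl}(N_I)$ for which $\bigoplus_jc(j)Y$ lies in $\mathfrak g$. They form an ideal that contains every $[X,R]$ with $X\in\mathfrak{sl}(N_I)$, so they are all of $\mathfrak{sl}(N_I)$. Further commutators give $\bigoplus_jc(j)^pY$ for all $p\ge0$. The values $c(j)$ are distinct, so interpolation gives $\mathfrak{sl}(N_I)$ in each sector separately.

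Now fix $j$ with $\dim M_j\ge2$. The exceptional values $0$ and $(n-1)S$ are not consecutive, so some block $N_I$ of $M_j$ has dimension at least 2. Starting from it, suppose that $\mathfrak g\supset\mathfrak{sl}(W)$, where $W$ is a run of consecutive blocks in this sector. Let $W'$ be an adjacent block.

Commuting the part of $h$ that leads from $W$ to $W'$ with $\mathfrak{sl}(W)$ gives a nonzero element of $\operatorname{Hom}(W,W')$, supported in sector $j$ alone. This space is irreducible under $\mathfrak{sl}(W)\oplus\mathfrak{sl}(W')$, so all of it lies in $\mathfrak g$. So does its adjoint, and the two generate $\mathfrak{sl}(W\oplus W')$. Repeating this step exhausts $M_j$. ∎

Since $\mathfrak s=[\mathfrak s,\mathfrak s]$, the two lemmas show that **every element of $\mathfrak s$, for any finite connected cluster of the crystal, is accessible.**

**From commutators to pulses.** We use high-order product formulas (compare ref. 27), with an error bound that does not depend on the volume.

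**Lemma 3.** *Let $A_1,\dots,A_r$ be periodic finite-range Hamiltonians. Let $K_1,\dots,K_{r'}$ be real combinations of the $A_i$ and their nested brackets, of degree at most $D$. Consider the evolution under $\sum_if_i(t)K_i$, with $|f_i|\le1$, for an integer time $\tau\ge1$. For every $p$ there is a constant $C$, independent of $\tau$ and the $f_i$, with the following property. A product of at most $C\tau^{4D+1}$ factors $e^{-i\theta A_i}$, with $|\theta|\le C$, reproduces the Heisenberg evolution of every $\mathbf m_l^2$ to within $C\tau^{-p}$ in norm.*

*Proof.* Put $\zeta=\tau^{-4}$ and divide the evolution into $\tau^{4D+1}$ steps of length $\zeta^D$. Treat $a_i=i[A_i,\cdot]$ as free symbols, and discard words longer than a fixed $m$. One step is then the exponential of a Lie polynomial. Its part of degree $n$ is $O(\zeta^n)$, because a word of length $n$ needs at least $n/D$ factors $K_i$.

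After rescaling the symbols by $\zeta$, the coefficients are bounded. Any such exponential is a product of a fixed number of factors $e^{\theta a_i}$ with bounded $\theta$. To see this, cancel the terms of degree $1,2,\dots,m$ in turn. Each monomial $c[a_1,[a_2,\dots]]$ is the leading term of the iterated group commutator of $e^{ca_1},e^{a_2},\dots$, so it can be cancelled at the cost of higher-degree terms. Undoing the rescaling gives a product with $|\theta|=O(\zeta)$ that agrees with the step in all words of length at most $m$.

Let $Y$ be supported within radius $R\ge1$. A word of length $n$ acting on $Y$ has norm at most $C_nR^{3n}\|Y\|$. Expand both the step and the product in Dyson series to order $m$, with integral remainder. The evolutions inside the remainders preserve norms, so the two results differ by at most

$$C\sum_{n=m+1}^{D(m+1)}(\zeta R^3)^n\|Y\| .\tag{8}$$

By the Lieb–Robinson bound [22], the exact evolution of $\mathbf m_l^2$ over any subinterval is a sum $\sum_{R\ge1}Y_R$. Here $Y_R$ is supported within radius $R$, and $\|Y_R\|\le C\min(1,e^{v\tau-R})$ for a constant $v$. Thus $\sum_RR^{3n}\|Y_R\|\le C_n\tau^{3n+1}$, and equation (8) bounds the error of one step by $C\tau^{-m}$.

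Replace the steps one at a time, so that each difference acts on an exactly evolved observable and is followed by norm-preserving maps. The total error is at most $C\tau^{4D+1-m}$. Take $m\ge4D+1+p$. ∎

**Proof of Theorem 2.** We use two published results.

(a) *Gap* (ref. 17, Theorem 1). On any graph of qubits, the Hamiltonian $-\sum(J^z_{ij}Z_iZ_j+J^x_{ij}X_iX_j+J^y_{ij}Y_iY_j)-\eta\sum Z_i$, with $J^z_{ij}\ge\max(|J^x_{ij}|,|J^y_{ij}|)$ and $\eta>0$, has a unique ground state and a gap of at least $2\eta$.

(b) *Adiabatic theorem* (ref. 28, main theorem, part (ii)). Take a smooth path of bounded finite-range Hamiltonians, with all derivatives vanishing at both ends. Suppose the ground state is unique and the gap is bounded below uniformly in the volume. If the path is traversed in time $\tau$, local expectation values end within $C_p\tau^{-p}$ of those in the final ground state. This holds for every $p$, uniformly in the volume.

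Result (a) applies to equation (1) with arbitrary nonnegative couplings on the bonds. Replace each spin by $2S$ qubits and rotate sublattice $\beta$ by $\pi$ about $y$. The Hamiltonian takes the stated form with $\eta=B/2$, and its off-diagonal elements are nonpositive. The unique ground state therefore has nonnegative amplitudes, and so it is symmetric under permutations of the qubits of each site. It lies in the spin-$S$ subspace, where the gap is consequently at least $B$.

Let $H_\sigma$ be the sum of $h_b$ over class $\sigma$. The difference of two adjacent bond operators lies in the three-spin algebra $\mathfrak s$, so it is accessible. Hence $H_\sigma-H_{\sigma'}\in\mathfrak L$. Since $V_0=\sum_\sigma H_\sigma$ is also in $\mathfrak L$, every $H_\sigma$ is.

The operator $O$ is available too. A steady uniform beam polarized along [100] can cancel the exchange in equation (1). The remaining evolution has period $2\pi/B$, so it realizes $e^{-i\theta O}$ for any $\theta$ in bounded time.

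Now follow a path that first switches off the seven classes $\sigma\ne(1,1,1)$, and then switches off $B$. In the first stage the gap is at least $B$. In the second the cells are independent. Each has a unique ground state for all fields in $[0,B]$, so the gap is bounded below by compactness. The path ends in the product of cell singlets.

Apply (b) on periodic crystals and let their size tend to infinity. This gives $\nu\le C_p\tau^{-p}$. The path is a combination of $O$ and the $H_\sigma$, which are Lie polynomials of some fixed degree $D$ in finitely many available generators. Lemma 3 reproduces it in $C_p\tau^{4D+1}$ steps, with a further error $C_p\tau^{-p}$. Since $D$ does not depend on $p$, choosing $p>(4D+1)/\mu$ proves the theorem. ∎

**Attainment in Theorem 1.** For polarizations in the (001) plane, the functions $\Xi_\sigma$ span $1$ and $\sigma_x\sigma_y$. Arbitrary polarizations add $\sigma_y\sigma_z$ and $\sigma_x\sigma_z$. The sum of $h_b$ over the square lattices in the first case, or over the chains in the second, is therefore a linear combination of uniform couplings. So is the sum over the remaining bonds.

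Switch off the remaining bonds and lower the field to $B'>0$. By (a), the gap stays at least $B'$. The retained bonds are equivalent in the final ground state, and the variational principle gives $\langle h_b\rangle\le e_d+O(B'/J)$. Result (b) and Lemma 3, with $D=1$, approach this value as closely as desired. Letting $B'\to0$ gives equation (4). ∎

**Proof of Theorem 3.** If $s=s_{\max}$, the state is maximally mixed and nothing changes it. Assume $s<s_{\max}$.

*Lower bound.* The case $s=0$ is trivial. Otherwise, restrict the state and the protocol to a cube of $n$ cells. By the Lieb–Robinson bound, this changes the total noise by $o(n)$. The entropy of the cube is conserved and equals $ns+o(n)$. By subadditivity, the final cell entropies $s_l$ sum to at least this value. For the $\lambda$ that corresponds to $s$ in equation (5), the Gibbs variational principle gives

$$\lambda\langle\mathbf m_l^2\rangle-s_l\ge-\ln Z=\lambda F(s)-s .$$

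Summing over cells and letting $n\to\infty$ gives $\nu\ge F(s)$.

*Attainment.* We compress typical subspaces, as in refs 15 and 29, while conserving the total spin. Fix $s'$ with $s<s'<s_{\max}$, and let $\lambda$ now correspond to $s'$. Choose $\delta>0$ so small that $(1-\delta)(s'-\lambda\delta)>s+\delta$. Take a large cube of $n=\ell^3$ cells.

The quantum Shannon–McMillan theorem [30] states that, for an ergodic state and large $\ell$, some subspace of dimension at most $e^{n(s+\delta)}$ has probability at least $1-\delta$. Let $W_j\subset M_j$ be the smallest subspace such that $\mathbb C^{2j+1}\otimes W_j$ contains its projection on sector $j$. Then

$$\dim W_j\le(2j+1)\,e^{n(s+\delta)} .\tag{9}$$

The net magnetization vanishes, so by the mean ergodic theorem the mean square of the total spin is $o(n^2)$. For large $n$, the space $\bigoplus_{j\le\delta n}\mathbb C^{2j+1}\otimes W_j$ therefore has probability at least $1-2\delta$.

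To construct a target, set aside $\lceil\delta n\rceil$ cells. On the other $n'$ cells, consider the product of the states $e^{-\lambda\mathbf m_l^2}/Z$. By Chebyshev's inequality, this product gives probability at least ½ to the rotation-invariant subspace on which the total spin is at most $\delta n$ and $|\sum_l\mathbf m_l^2-n'F(s')|\le\delta n'$. Its eigenvalues on that subspace are at most $e^{-n'(s'-\lambda\delta)}$. Some spin $I\le\delta n$ therefore occurs there with multiplicity at least

$$\frac{e^{n'(s'-\lambda\delta)}}{2(\delta n+1)^2} .\tag{10}$$

The cells set aside contain every integer spin up to $\delta n$. Coupling $I$ to a multiplet of spin $|I-j|$ produces any $j\le\delta n$. Each such $M_j$ thus contains a subspace $W'_j$, of dimension at least (10), on which the sum of $\mathbf m_l^2$ over the whole cube is at most $n[F(s')+O(\delta)]$.

For large $n$, (10) exceeds (9). Some $U_j\in SU(M_j)$ then maps $W_j$ into $W'_j$. Together with the identity on the other sectors, these maps form a unitary $e^{-iK}$ with Hermitian $K\in\mathfrak s$. It leaves the cube with noise at most $F(s')+O(\delta)$ per cell, including the contribution of the exceptional probability $2\delta$.

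The bonds of the cube form a connected graph, so $K^{(\ell)}\in\mathfrak L$. Its evolution applies $e^{-iK}$ to every cube of a tiling. Lemma 3, applied to the Hamiltonian $K^{(\ell)}/\tau$ with $\tau$ large, realizes this by pulses to any accuracy. Letting $\delta\to0$ and then $s'\to s$ completes the proof. ∎
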